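# Bayesian inference with unknown dependence: a minimax prior for partially exchangeable partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every dependent nonparametric prior commits to a view of how species, or clusters, are shared among populations. We determine the cost of not knowing the right view. For $J$ samples of sizes $n_1,\dots,n_J$, let $d$ solve $d^2=\prod_j(1+n_j/d)$ and put $R=\sum_j n_j\log(1+d/n_j)$. We construct one prior, a mixture of dependent normalized completely random measures, whose partially exchangeable partition probability function is at least $e^{-CR}$ times that of every other prior, at every partition. Conversely, every procedure has worst-case Kullback–Leibler regret at least $R/C$. The constant $C$ depends neither on $J$ nor on the sample sizes. For samples of common size $n$ and $J\le\log n$, the regret per observation has order $n^{-2/(J+2)}$, and arbitrary dependence can be learned if and only if $J=o(\log n)$. We also find the sharp rate when many populations are mixtures of a few latent ones, and derive consequences for prediction, mixture models and posterior inference.

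*Keywords:* completely random measure; dependent Poisson processes; minimax regret; multivariate species sampling; partially exchangeable random partition.

## 1. Introduction

Since the work of MacEachern [17], many priors have been designed to borrow information across related populations. They include additive [11, 16, 18], hierarchical [24], nested [21] and compound [12] constructions; see [8] for a unified account. These priors are discrete, so the data, or the latent variables of a mixture, have ties within and across samples. The law of the resulting partition is the *partially exchangeable partition probability function* (pEPPF), and it governs both prediction and clustering.

Lijoi, Nipoti and Prünster [16] obtained a tractable pEPPF by normalizing completely random measures (CRMs) built from Griffiths–Milne (GM) dependent Poisson processes. In their model an atom either belongs to one population or enters all populations with the same jump. Other constructions impose other restrictions. The existing frequentist theory, such as [6], examines a given construction. It does not say whether one must choose a construction at all, or whether the dependence can be learned from the data. This paper answers that question for every number of populations and all sample sizes.

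### 1.1. Regret of a dependent prior

We compare priors through the logarithm of the ratio of their pEPPFs. This is the log Bayes factor based on the partition, and also the difference between the cumulative logarithmic losses of the two urn schemes. The *regret* of a prior is the largest amount by which another prior can beat it. The competitors include the oracle that knows the joint frequencies of all species in all populations, but not their labels.

For one sample, this quantity is known in information theory as pattern redundancy [19, 22]. It has order $n^{1/3}$ up to logarithmic factors [2, 23]. The corresponding one-step prediction problem is treated in [13, 20], and hierarchical Bayes rules are shown to track oracles in univariate compound decision problems in [5, 15]. For several samples, joint frequency profiles are studied in [1, 14]. Counting these profiles gives an upper bound of order $n^{J/(J+1)}$ for fixed $J$, attained by a code that depends on the sample sizes. We know of no matching bounds for any $J\ge2$, and of no result for a growing number of populations.

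### 1.2. Goals and outline of the paper

Our main result, Theorem 1, gives the minimax regret up to a constant that is uniform in $J$ and in the sample sizes. The bound is attained by a genuine prior, which does not depend on the sample sizes. As in [16], we normalize CRMs driven by a Cox process. The difference is that the random intensity is itself nonparametric.

Several ideas in the proofs have precedents. Subtracting the cost of labelling the species, in the lower bound, goes back to [22]. The upper bound uses sampling from an empirical measure [7], moment matching by Carathéodory's theorem [9], and the comparison of permanents with product measures for matrices of low nonnegative rank [4]. The new work lies in combining these at all scales, with constants that do not grow with the dimension.

Section 2 defines the prior. Section 3 states the main theorem and its counterpart for latent populations. Section 4 treats prediction, mixtures and posterior inference, and Section 5 gives a numerical illustration. The proofs are in the Appendix.

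## 2. Dependent completely random measures with a random intensity

Let $\mathbb X$ be a complete and separable metric space and $P_0$ a nonatomic probability measure on it. Given a Lévy measure $\rho$ on $\mathbb R_+^J$, let $\tilde N$ be a Poisson random measure on $\mathbb R_+^J\times\mathbb X$ with intensity $\rho\otimes P_0$, and set

$$
\tilde\mu_j(B)=\int v_j\mathbf 1_B(x)\,\tilde N(dv,dx),\qquad \tilde p_j=\tilde\mu_j/\tilde\mu_j(\mathbb X). \tag{1}
$$

Fix $c>0$ and $z\in[0,1]$. The GM-dependent Dirichlet process of [16] corresponds to the measure $\rho_0$ with density $cz\,e^{-v}/v$ on each coordinate axis and $c(1-z)e^{-v}/v$ on the diagonal $\{(v,\dots,v)\}$. Its Laplace exponent satisfies

$$
\psi_0(u)=cz\sum_j\log(1+u_j)+c(1-z)\log\Big(1+\sum_ju_j\Big)\le c\sum_j\log(1+u_j). \tag{2}
$$

**Definition 1.** Let $\kappa\sim\mathrm{Exp}(1)$ and $b_1,\dots,b_J\sim U(0,1)$ be independent. Let $H_b$ be the law of a vector $(A,V_1,\dots,V_J)$ with independent coordinates such that:

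- $A$ has density $(1+a)^{-2}$ on $(0,\infty)$;
- $V_j\sim(1-b_j)\delta_0+b_j\,\mathrm{Ga}(1/2,1)$.

Given $(\kappa,b)$, let $\{(A_t,V_t)\}$ be a Poisson process with intensity $\kappa H_b$, and put

$$
\rho=\rho_0+\sum_tA_t\,\delta_{V_t}.
$$

We denote by $Q$ the law of the vector $(\tilde p_1,\dots,\tilde p_J)$ in (1) for this random $\rho$.

We call $(A_t,V_t)$ a *type*. It contributes a Poisson number of atoms, with mean $A_t$, all having the jump vector $V_t$. The zeros of $V_t$ say which populations lack these atoms. There are finitely many types, and with probability $1/2$ there are none, in which case $Q$ reduces to the prior of [16]. Restricting $Q$ to a subset of the populations gives the same construction for that subset.

## 3. Partially exchangeable sequences

Let $\Phi$ be any prior for a vector $p=(p_1,\dots,p_J)$ of probability measures on $\mathbb X$. Given $p$, the observations $X_{j,i}\sim p_j$, $1\le i\le n_j$, are independent. Write $\mathbf n=(n_1,\dots,n_J)$ and $N=\sum_jn_j$, and assume that all $n_j\ge1$ and $N\ge2$.

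The ties among the observations define a partition $\pi$ of the $N$ indices. Its law is the pEPPF $\Pi_\Phi$, written $\Pi_p$ when $\Phi$ is a point mass at $p$.

### 3.1. Partition probability function

Let $d=d(\mathbf n)$ be the unique positive solution of the first equation below, and define $R(\mathbf n)$ by the second:

$$
d^2=\prod_{j=1}^J\Big(1+\frac{n_j}{d}\Big),\qquad R(\mathbf n)=\sum_{j=1}^Jn_j\log\Big(1+\frac d{n_j}\Big). \tag{3}
$$

**Theorem 1.** *There is a constant $C$, depending only on $c$, such that the following hold for every $J$ and every $\mathbf n$.*

*(i) For every prior $\Phi$ and every partition $\pi$,*

$$
\Pi_\Phi(\pi)\le e^{CR(\mathbf n)}\,\Pi_Q(\pi).
$$

*(ii) For every probability distribution $\Psi$ on partitions, possibly depending on $\mathbf n$, there is a vector $p$ with*

$$
\mathrm{KL}(\Pi_p\,\|\,\Psi)\ge R(\mathbf n)/C.
$$

Thus the worst-case and the expected minimax regret both have order $R(\mathbf n)$, and $Q$ attains both.

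Informally, $d$ is the number of species that an oracle can recognize from their counts. If $d$ species have comparable frequencies, about $\prod_j(1+n_j/d)^{1/2}$ count vectors can be told apart, and (3) sets this number equal to $d$.

We shall use the elementary bounds

$$
d\ge 3/2,\qquad N\le d^3,\qquad J\log2\le R(\mathbf n),\qquad d\le 2R(\mathbf n)\le 2Jd. \tag{4}
$$

The first two follow from $d^2\ge1+N/d$. The function $x\mapsto x\log(1+d/x)$ is increasing and bounded by $d$. This gives the third bound and $R\le Jd$, and also $R\ge d\log2$ if some $n_j\ge d$. If all $n_j<d$, then $R\ge N\log2$ and $2d\log d\le N$, so again $d\le2R$.

**Example 1 (Equal sample sizes).** Let $n_j=n$ and $t=d/n$. Then $n^2t^2=(1+1/t)^J$ and $R/N=\log(1+t)$. We always have $t\ge n^{-2/(J+2)}$. If $J\le\log n$, then $t\le1$, and hence $t\le2n^{-2/(J+2)}$. If $J\ge\log n$, then $t\ge e^{-2}$, and hence $d\log d\asymp N$. Therefore, with absolute constants,

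$$
\frac{R(\mathbf n)}N\asymp
\begin{cases}
n^{-2/(J+2)}, & J\le\log n,\\[2pt]
\log(1+J/\log N), & J\ge\log n.
\end{cases} \tag{5}
$$

The minimax regret per observation tends to zero if and only if $J=o(\log n)$.

**Example 2 (Unequal sample sizes).** For fixed $J$, replacing $1+x$ by $\max(1,x)$ in (3) gives

$$
R(\mathbf n)\asymp d\asymp\max_{I\subset\{1,\dots,J\}}\Big(\prod_{j\in I}n_j\Big)^{1/(|I|+2)}.
$$

For two samples with $n_1\le n_2$, the regret has order $\max\{n_2^{1/3},(n_1n_2)^{1/4}\}$. The smaller sample changes the order exactly when $n_1\gg n_2^{1/3}$.

**Remark 1.** The cost in (5) is due to the dependence. Let $J\ge2$ and let $n$ be large. The proof of (ii) uses a prior with independent $p_j$'s under which the mutual information between $p$ and $\pi$ is at least $R/C$. By (i) with one sample, the $J$ within-sample partitions together carry information $O(Jn^{1/3})$, whereas $R\ge J\sqrt n\log2$. By the chain rule, a forecaster who is shown these partitions, and has only to say which species are shared, still has regret of order $R$.

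The marginals of $Q$ are not Dirichlet processes. This cannot be avoided. Recall that a Gibbs-type partition [10] with $k$ blocks of sizes $m_l$ has probability $V_{n,k}\prod_l(1-\sigma)_{m_l-1}$.

**Proposition 1.** *Suppose that the partition of the first sample under $\Phi$ is a mixture of Gibbs-type partitions with $\sigma\in[0,1)$. There is an absolute constant $C$ such that $\sup_p\mathrm{KL}(\Pi_p\|\Pi_\Phi)\ge n_1/C$ whenever $n_1\ge C$.*

This covers every dependent Dirichlet, normalized stable or Pitman–Yor process, whatever the coupling and the hyperpriors.

### 3.2. Many samples from few latent populations

Beyond the threshold of Example 1, some structure is needed, but its dimension need not be known. Let $\mathcal A_r$ be the set of vectors of the form $p_j=\sum_{h=1}^r\omega_{jh}q_h$, where the $q_h$ are arbitrary probability measures and the $\omega_j$ are probability vectors. This is the structure of topic models.

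Define a prior $Q^*$ as follows. Draw $r\ge1$ with probability $2^{-r}$. Then draw $(q_1,\dots,q_r)$ from $Q$ with $r$ populations, and draw the $\omega_j$ independently and uniformly on the simplex.

**Proposition 2.** *Let $n_j=n$ for all $j$, let $r\le J$, and assume $n\ge\max\{e^r,(18r)^4\}$. Then both parts of Theorem 1 hold with $Q^*$ in place of $Q$, with $\Phi$ and $p$ restricted to $\mathcal A_r$, and with $R(\mathbf n)$ replaced by*

$$
r\,(N/r)^{r/(r+2)}+J(r-1)\log n .
$$

The regret per observation now decreases as populations are added. The prior $(Q+Q^*)/2$ satisfies the upper bounds of Theorem 1 and Proposition 2 simultaneously.

## 4. Prediction and dependent mixtures

Suppose that the observations arrive in a fixed order. Before each one, a forecaster assigns probabilities to the species already seen and to a new species.

**Corollary 1.** *On every data sequence, the total logarithmic loss of the predictive rule of $Q$ exceeds that of any other prior by at most $CR(\mathbf n)$. For every forecaster there is a $p$ under which the expected excess over the predictive rule of $\Pi_p$ is at least $R(\mathbf n)/C$.*

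Since Theorem 1(i) holds at every partition, it also applies when the partition is latent. Call $\Phi$ a *species sampling prior* if, given $\pi$, the distinct values are i.i.d. from $P_0$. Let $m_\Phi$ be the marginal likelihood of the mixture model in which the data of sample $j$ have density $\int h_j(\cdot\,;\theta)\,p_j(d\theta)$ and $p\sim\Phi$.

**Corollary 2.** *For all kernels $h_j$, all data and every species sampling prior $\Phi$ with base measure $P_0$, one has $m_\Phi\le e^{CR(\mathbf n)}m_Q$.*

The next result adapts an argument given in [3] for profile maximum likelihood. Let $T(p)$ be a measurable functional with values in a separable metric space.

**Corollary 3.** *Suppose that some estimator $\hat T(\pi)$ satisfies $\Pi_p\{\mathrm{dist}(\hat T,T(p))>\varepsilon\}\le\eta$ for all $p$. Then, for all $p$,*

$$
\mathbb E_p\,Q\{\mathrm{dist}(T(\tilde p),T(p))>2\varepsilon\mid\pi\}\le\eta\,(1+e^{CR(\mathbf n)}).
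$$

For instance, let $T(p)$ be the expected number of species seen in at least two samples, divided by $N$. The bounded differences inequality gives $\eta=2e^{-2N\varepsilon^2}$. The posterior of $T$ therefore contracts at least at rate $\sqrt{R/N}$, uniformly in $p$.

## 5. Illustration

The table evaluates (3) for samples of size $n=10^4$, for which $\log n\approx9.2$.

| $J$ | 2 | 5 | 10 | 20 | 100 |
|---|---|---|---|---|---|
| $d$ | 101 | 758 | 2610 | 7020 | 42100 |
| $R/N$ | 0.010 | 0.073 | 0.23 | 0.53 | 1.65 |

The entries show the transition near $J=\log n$. They are values of the rate only, since the constant in Theorem 1 is large and has not been optimized. Our prediction bounds concern cumulative loss rather than a single step, and we make no claim about the cost of computing the posterior.

## Appendix

Below, $C,C_0,C_1,\dots$ are absolute constants, and $C$ may change from line to line.

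### A.1. Proof of Theorem 1(ii)

For any prior on $p$, the quantity $\sup_p\mathrm{KL}(\Pi_p\|\Psi)$ is at least the mutual information $I(p;\pi)$. It suffices to find a prior for which $I(p;\pi)\ge R/C$.

If $d\le1000$, then $R\le d^4$ is bounded, by (4). Give probability $1/2$ each to $p_1=\dots=p_J=\delta_x$ and to $p_1=\dots=p_J=P_0$. Then $I(p;\pi)=\log2$, which is enough.

Now let $d>1000$ and $k=\lceil d/1000\rceil\ge2$. Take the $p_j$ independent and supported on the same $k$ points. Given $\pi$, the data have at most $k!\le k^{k-1}$ possible values. Hence

$$
I(p;\pi)\ge\sum_jI_j-(k-1)\log k, \tag{6}
$$

where $I_j$ is the information between $p_j$ and the $j$th sample. We use two priors for $p_j$.

First, let $p_j$ be uniform on the simplex. Its differential entropy is $-\log(k-1)!$. The empirical frequencies have mean squared error at most $1/n_j$. By the Gaussian maximum entropy bound, the conditional entropy is at most $\frac{k-1}2\log\{18/(n_j(k-1))\}$. Thus

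$$
I_j\ge\frac{k-1}2\log\frac{n_j}{18k}. \tag{7}
$$

Second, let $m=\min(n_j,\lfloor k/2\rfloor)$ and let $p_j$ be uniform on a uniformly chosen set of $m$ points. A given set of $i$ points lies in this set with probability at most $(m/k)^i$. The first $m$ observations contain at least $m/2$ distinct values on average. So $I_j\ge(m/2)\log(k/m)$. Considering the cases $k\ge2n_j$ and $k<2n_j$ separately gives

$$
I_j\ge\frac{n_j}9\log\Big(1+\frac k{n_j}\Big). \tag{8}
$$

If $n_j\ge100k$, use the first prior. Here $1+n_j/d\le0.012\,n_j/k$, so (7) exceeds $\frac{k-1}2\log(1+n_j/d)$ by at least $k/4\ge d/4000$.

If $n_j<100k$, use the second prior. Half of the bound (8) is at least $n_j/2000$, which is at least $\frac{k-1}2\log(1+n_j/d)$. By concavity, the other half is at least $n_j\log(1+d/n_j)/18000$.

In both cases,

$$
I_j\ge\frac{k-1}2\log\Big(1+\frac{n_j}d\Big)+\frac{n_j}{18000}\log\Big(1+\frac d{n_j}\Big).
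$$

By (3), the first terms add up to $(k-1)\log d\ge(k-1)\log k$. Now (6) gives $I(p;\pi)\ge R/18000$. ∎

### A.2. A local expansion of the Poisson kernel

Write $\mathrm{Po}(m;\lambda)$ for the Poisson probability of $m$, and for the product of such probabilities when $m$ and $\lambda$ are vectors. Put $f_y(m)=\mathrm{Po}(m;y^2)$. For integers $a\ge0$ define

$$
E_0(m)=\frac{2^m}{m!},\qquad E_a(m)=f_a(m)\,e^{4|m-a^2|/a}\quad(a\ge1).
$$

**Lemma 1.** *For every integer $a\ge0$ the following hold.*

*(a) There are functions $\alpha_\xi:[a,a+1]\to[0,1]$ and $g_\xi\ge0$, indexed by $\xi=(i,\pm)$ with $|\xi|=i\ge0$, such that*

$$
f_y=\sum_\xi\alpha_\xi(y)g_\xi\quad\text{for }y\in[a,a+1],\qquad \sum_\xi2^{|\xi|}g_\xi\le E_a .
$$

*In particular, $f_y\le E_a$ on this interval.*

*(b) $|\partial_yf_y|\le4E_a$ for $y\in[a,a+1]$.*

*(c) There are intervals $I_a^+,I_a^-\subset[a-3,a+12]\cap\mathbb R_+$ of length at least $1/25$ with the following property. For each $m$ there is a sign $\epsilon$ such that $E_a(m)\le C_0f_y(m)$ for all $y\in I_a^\epsilon$.*

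*Proof.* For $a=0$, take $\alpha_{i,+}(y)=e^{-y^2}y^{2i}$, $g_{i,+}=\mathbf 1_{\{i\}}/i!$, $g_{i,-}=0$ and $I_0^\pm=[2,3]$. The claims follow directly.

For $a\ge1$, put $t=(m-a^2)/a$ and $y=ae^{\tau/(2a)}$. Then

$$
f_y(m)=f_a(m)\,\gamma(\tau)\,e^{t\tau},\qquad \gamma(\tau)=\exp\{-a^2(e^{\tau/a}-1-\tau/a)\}.
$$

We have $\gamma\le1$, and $\gamma\ge\exp(6-e^5)$ on $[-5,5]$. If $y\in[a,a+1]$, then $\tau\in[0,2]$. Expand

$$
e^{t\tau}=\sum_i\Big(\frac\tau2\Big)^i\frac{(2t)^i}{i!}\quad(t\ge0),\qquad
e^{t\tau}=e^{-2|t|}\sum_i\Big(1-\frac\tau2\Big)^i\frac{(2|t|)^i}{i!}\quad(t<0).
$$

This gives (a), with $\alpha_{i,+}=\gamma(\tau)(\tau/2)^i$ and $\alpha_{i,-}=\gamma(\tau)(1-\tau/2)^i$.

For (b), use $\partial_yf_y=2f_y\,(m-y^2)/y$, together with $|m-y^2|/y\le|t|+2$ and $f_y\le f_ae^{2|t|}$.

For (c), let $I_a^\pm$ correspond to $\tau\in\pm[4,5]$, and let $\epsilon$ be the sign of $t$. ∎

We use the lemma in $\ell$ dimensions by taking products. Then $a$, $y$, $\xi$ and $\epsilon$ are vectors, $|\xi|$ is the sum of the degrees, and $I_a^\epsilon$ is a box. Part (a) is unchanged. Part (b) gives $|f_y-f_{y'}|\le4\ell\|y-y'\|_\infty E_a$ on the unit cube at $a$, and (c) holds with $C_0^\ell$. When $\ell=0$, all products are empty and equal to one.

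### A.3. Proof of Theorem 1(i)

For a nonnegative summable function $F$ on a countable set, let $|F|$ be its sum and $\mathcal P_F$ the law of a Poisson process with intensity $F$. Superposition gives $\mathcal P_F*\mathcal P_G=\mathcal P_{F+G}$, and

$$
F\le G\quad\Longrightarrow\quad\mathcal P_F\le e^{|G|-|F|}\,\mathcal P_G. \tag{9}
$$

Inequalities between measures on point configurations are preserved by superposition, by independent marking and by deleting the points at a given site.

**Step 1: Poisson counts.** Generate $N^2$ observations from each population under $\Phi$, and let $\hat p_j$ be their empirical distributions. Sample $n_j$ values from each $\hat p_j$ by drawing indices uniformly. With probability at least $1/2$ no index is repeated, and given this event the partition has law $\Pi_\Phi$. Thus $\Pi_\Phi(\pi)\le2\,\mathbb E\,\Pi_{\hat p}(\pi)$. It suffices to treat a fixed $p$ supported on at most $N^3$ points, which we call species.

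Each block of $\pi$ has a count vector in $\mathbb N_0^J\setminus\{0\}$. The *profile* $\varphi$ is the point measure formed by these vectors. Every pEPPF is constant on partitions with the same profile, so we may compare probabilities of profiles. Fix $\varphi$, and put $\beta=\prod_j\mathrm{Po}(n_j;n_j)$.

Give each species $x$ independent Poisson counts with means $\lambda_{xj}=n_jp_j(x)$. Let $\mu$ be the law of the configuration of nonzero count vectors. Conditioning on the totals gives $\mu(\varphi)=\beta\,\Pi_p(\varphi)$.

Similarly, fix $u\in(0,\infty)^J$ and give each point $(v,x)$ of $\tilde N$ Poisson counts with means $u_jv_j$. Given $\rho$, the nonzero count vectors form a Poisson process with intensity

$$
F_\rho(m)=\int\mathrm{Po}\big(m;(u_jv_j)_j\big)\,\rho(dv),\qquad m\ne0.
$$

Given $\tilde N$, the totals equal $\mathbf n$ with probability at most $\beta$, because $\lambda\mapsto\mathrm{Po}(n_j;\lambda)$ is maximal at $n_j$. Given also these totals, the profile has law $\Pi_{\tilde p}$. Hence $\mathbb E\,\mathcal P_{F_\rho}(\varphi)\le\beta\,\Pi_Q(\varphi)$, and

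$$
\frac{\Pi_p(\varphi)}{\Pi_Q(\varphi)}\le\frac{\mu(\varphi)}{\mathbb E\,\mathcal P_{F_\rho}(\varphi)}. \tag{10}
$$

**Step 2: large samples, small samples and cells.** Let $K=Dd$, where $D\ge e^2$ is an absolute constant chosen in Step 6. The constants in Steps 3 and 4 do not depend on $D$. Put

$$
L=\{j:n_j>K\},\qquad S=\{j:n_j\le K\},\qquad \ell=|L|.
$$

Take $u_j=n_j/K$ for $j\in L$ and $u_j=1$ for $j\in S$. We have $1+n_j/d\ge Du_j$ on $L$, and $1+n_j/d\ge(1+D)^{n_j/K}\ge e^{2n_j/K}$ on $S$. So (3) gives

$$
Z:=\prod_{j\in L}\sqrt{u_j}\;\exp\Big(\sum_{j\in S}\frac{n_j}K\Big)\le D^{-\ell/2}d. \tag{11}
$$

Condition on the counts $s_x=(s_{xj})_{j\in S}$ of all species in the small samples. Only arrays with $\sum_xs_{xj}=n_j$ can produce $\varphi$. Fix such an array that maximizes the conditional probability of $\varphi$.

Since $\delta_s\le e^{|s|}\mathrm{Po}(\cdot\,;s)$, where $|s|=\sum_js_j$, we may replace these fixed counts by Poisson counts at the cost of a factor $\exp(\sum_Sn_j)$. Species $x$ now has count distribution $f_{y_x}\otimes\mathrm{Po}(\cdot\,;s_x)$, where $y_x=(\sqrt{\lambda_{xj}})_{j\in L}$.

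The *cell* $B=(a,s)\in\mathbb N_0^L\times\mathbb N_0^S$ consists of the species with $\lfloor y_x\rfloor=a$ and $s_x=s$. Let $M_B$ be their number, and let $\mu_B$ be the law of the configuration of their count vectors, zeros included. Define

$$
w(B)=\sum_{j\in L}\frac{a_j^2}{u_j}+\sum_{j\in S}s_j\log\frac{4K}{n_j}.
$$

Then $|s|\le w(B)$, and

$$
\sum_BM_Bw(B)\le\Omega:=\ell K+\sum_{j\in S}n_j\log\frac{4K}{n_j}\le4D\,R(\mathbf n). \tag{12}
$$

For the last inequality, use $n_j\log(1+d/n_j)\ge d\log2$ on $L$, and $4Dx\le(1+x)^{4D}$ with $x=d/n_j$ on $S$.

**Step 3: windows.** Describe a type by $(A,Y,\Lambda)$, where $Y_j=\sqrt{u_jV_j}$ for $j\in L$ and $\Lambda_j=V_j$ for $j\in S$. Its contribution to $F_\rho$ is $A\,f_Y\otimes\mathrm{Po}(\cdot\,;\Lambda)$, restricted to $m\neq0$.

A *window* for the cell $(a,s)$, of height $h\ge0$ and width $\delta\le1$, is a set of types defined by three conditions:

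- $A\in[h,h+1]$;
- $Y$ lies in a specified cube of side $\delta/25$ contained in $\prod_j([a_j-3,a_j+12]\cap\mathbb R_+)$;
- $\Lambda_j=0$ if $s_j=0$, and $\Lambda_j\in[s_j,s_j+\delta]$ otherwise.

On such a window,

$$
\mathrm{Po}(\cdot\,;s)\le e^{\delta|s|}\,\mathrm{Po}(\cdot\,;\Lambda). \tag{13}
$$

Let $\mathcal G$ be the event that $\kappa\in[K,K+1]$, that $b_j\ge1/2$ for $j\in L$, and that $b_j\in[n_j/(4K),n_j/(2K)]$ for $j\in S$. Then $-\log\mathbb P(\mathcal G)\le K+1+\Omega$.

On $\mathcal G$, we bound $H_b(W)$ for a window $W$ coordinate by coordinate.

- The condition on $A$ has probability at least $(h+2)^{-2}$.
- For $j\in L$, the variable $Y_j$ is half-normal when $V_j\ne0$. Its condition has probability at least $C^{-1}\delta\,u_j^{-1/2}e^{-2a_j^2/u_j}$.
- For $j\in S$ with $s_j=0$, the probability is $1-b_j\ge e^{-n_j/K}$.
- For $j\in S$ with $s_j\ge1$, it is at least $\delta e^{-3s_j}n_j/(4K)$.

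If $W$ belongs to a list of $\nu$ windows for the cell $B$, define its *price* as the supremum over $\mathcal G$ of $\log\{16^\ell\nu/(\kappa H_b(W))\}$. Since $\kappa\ge K\ge Z$, the price is at most

$$
C\{1+\ell+w+\log\nu+\log(1+h)+(\ell+w)\log(1/\delta)\},\qquad w=w(B). \tag{14}
$$

**Step 4: the cost of a cell.** Choosing one type in each window of a list gives an intensity $G=\sum_iA_if_{Y_i}\otimes\mathrm{Po}(\cdot\,;\Lambda_i)$.

Say that $B$ *costs at most* $\Gamma$ if $\mu_B$ is a sum of $I$ measures, each of which has a list of windows and a number $\Gamma'$ with these two properties:

- the measure is at most $e^{\Gamma'}\mathcal P_G$ for every choice of types in the windows;
- $\log I+\Gamma'$, plus the total price of the list, is at most $\Gamma$.

**Lemma 2.** *Let $M=M_B\ge1$ and $U=1+\ell+w(B)+\log M$. Then $B$ costs at most*

$$
\text{(a)}\quad CMU,\qquad\text{and also at most}\qquad\text{(b)}\quad C^{\ell+1}M^{1/40}U^2.
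$$

*Proof of (a).* Lemma 1(c) assigns a sign vector $\epsilon$ to the counts of each species. Split $\mu_B$ into $2^{\ell M}$ parts according to these vectors. For a given part, give each species one window of height 1 and width 1 whose cube lies in its box $I_a^\epsilon$.

By Lemma 1 and (13), the probability of any count vector $m$ with that sign is at most $C_0^\ell e^{|s|}f_Y\otimes\mathrm{Po}(m;\Lambda)$. Since $A\in[1,2]$, the Poisson process with intensity $Af_Y\otimes\mathrm{Po}(\cdot\,;\Lambda)$ consists of the single point $m$ with probability at least $e^{-2}f_Y\otimes\mathrm{Po}(m;\Lambda)$. We may therefore take $\Gamma'=M(\ell\log C_0+|s|+2)$. Now apply (14) with $\nu=M$.

*Proof of (b).* Let $r=\lceil\log_2M\rceil$, and let $T$ be the number of indices $\xi$ with $|\xi|\le r$. Then

$$
T\le\sum_\xi2^{(r-|\xi|)/40}\le C^{\ell+1}M^{1/40},\qquad M\sum_{|\xi|>r}g_\xi\le E_a. \tag{15}
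$$

We first compare $\mu_B$ with a Poisson process. By Lemma 1(a), the counts of species $x$ can be generated in two stages. Draw a label $\xi_x$ with probabilities $\alpha_\xi(y_x)|g_\xi|$, and then draw the counts from $(g_\xi/|g_\xi|)\otimes\mathrm{Po}(\cdot\,;s)$.

Let $\beta_\xi$ be the expected number of species with label $\xi$. Consider a possible vector $(k_\xi)$ of label counts, so that $\sum k_\xi=M$. Put $\zeta_\xi=k_\xi/\beta_\xi$, with $\zeta_\xi=0$ when $k_\xi=0$ and $0^0=1$. The probability of $(k_\xi)$ is at most

$$
\prod_\xi\zeta_\xi^{-k_\xi}\prod_x\mathbb E\,\zeta_{\xi_x}\le\prod_\xi\Big(\frac{\beta_\xi}{k_\xi}\Big)^{k_\xi}
=e^{-M}\prod_\xi\frac{\beta_\xi^{k_\xi}}{k_\xi!}\cdot\frac{k_\xi!\,e^{k_\xi}}{k_\xi^{k_\xi}} .
$$

The inequality holds because the $M$ numbers $\mathbb E\zeta_{\xi_x}$ have average one.

Bound the last factor by $e\sqrt M$ when $|\xi|\le r$, and by $e^{k_\xi}$ otherwise. The latter bound amounts to multiplying $\beta_\xi$ by $e$. Now attach the counts to the labels, and use (15) and (9). With $F_B=\sum_xf_{y_x}$, we obtain

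$$
\mu_B\le(e\sqrt M)^T\,e^{|G|-M}\,\mathcal P_G\qquad\text{whenever}\qquad G\ge(F_B+2E_a)\otimes\mathrm{Po}(\cdot\,;s). \tag{16}
$$

It remains to realize such a $G$ with few types. By Carathéodory's theorem, there are at most $T+1$ points $y_i'$ among the $y_x$, and weights $v_i\ge0$ with sum $M$, such that

$$
\sum_iv_i\alpha_\xi(y_i')=\sum_x\alpha_\xi(y_x)\qquad\text{for }|\xi|\le r.
$$

By (15), $F_B\le\sum_iv_if_{y_i'}+E_a$.

Let $\delta=1/\{M(1+\ell+|s|)\}$. We take two kinds of windows of width $\delta$.

- For each $i$, a window of height $e^{1/M}v_i$ whose cube contains $y_i'$ and lies in the closed unit cube at $a$.
- For each sign vector $\epsilon$, a window of height $4eC_0^\ell$ whose cube lies in $I_a^\epsilon$.

For any types in these windows, parts (b) and (c) of Lemma 1 give

$$
F_B+2E_a\le\sum_iv_if_{Y_i}+4E_a\le\sum_iv_if_{Y_i}+4C_0^\ell\sum_\epsilon f_{Y_\epsilon}.
$$

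Together with (13), this shows that the resulting $G$ satisfies the condition in (16). Moreover, $|G|-M\le T+C^{\ell+1}$. There are at most $T+1+2^\ell$ windows, and by (14) each has price at most $CU^2$. This proves (b). ∎

**Step 5: assembling the cells.** Let $\Gamma_B$ bound the cost of each occupied cell. Expand the superposition of the $\mu_B$ into its parts, delete the zero count vectors, and select the term that is largest at $\varphi$. This selects one list of $\nu_B$ windows for each occupied cell.

For a window $W$ of the cell $B$, put $\varepsilon_W=16^{-\ell}/\nu_B$. Almost every type lies in windows of at most $16^\ell$ cells, so $\sum_W\varepsilon_W\mathbf 1_W\le1$ almost everywhere. The process of types is therefore a superposition of independent Poisson processes with intensities $\varepsilon_W\kappa H_b|_W$, one for each window, and an independent remainder.

Given $(\kappa,b)\in\mathcal G$, the event that each window process has exactly one point and the remainder is empty has probability

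$$
e^{-\kappa}\prod_W\varepsilon_W\kappa H_b(W)\ge\exp(-K-1-\text{total price}).
$$

On this event, $F_\rho=F_{\rho_0}+\sum_BG_B$ off the origin, where $G_B$ is the intensity arising from the windows of $B$. Also $|F_{\rho_0}|=\psi_0(u)$. Combining (9), (10) and Step 2, and using $\sum_Sn_j\le\Omega$, we get

$$
\log\frac{\Pi_p(\varphi)}{\Pi_Q(\varph)}\le\sum_B\Gamma_B+\psi_0(u)+2(K+1+\Omega). \tag{17}
$$

By (2) and (11), $\psi_0(u)\le c(J\log2+2\log d)$. By (4) and (12), everything on the right of (17) except $\sum_B\Gamma_B$ is thus at most a constant times $R(\mathbf n)$.

**Step 6: summing the costs.** If $w(B)\le1+\ell+\log M_B$, Lemma 2(b) allows us to take

$$
\Gamma_B\le C_1^{\ell+1}M_B^{1/20}, \tag{18}
$$

where we may assume $C_1\ge e$. Let $C_2=2\log C_1$. We distinguish four cases, writing $w=w(B)$.

1. *$w\ge\ell+1$ and $\log M_B\le C_2w$.* Lemma 2(a) gives $\Gamma_B\le CM_Bw$.

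2. *$w\ge\ell+1$ and $\log M_B>C_2w$.* Then (18) applies, and it gives $\Gamma_B\le M_B\le M_Bw$.

3. *$0<w<\ell+1$.* By (18) and Young's inequality, $\Gamma_B\le M_Bw+C_1^{2(\ell+1)}w^{-1/19}$.

4. *$w=0$.* There is one such cell, and $M_B\le N^3\le d^9$. So $\Gamma_B\le C_1^{\ell+1}d^{9/20}$.

The terms $M_Bw$ add up to at most $\Omega$. To handle the remaining terms in case 3, note first that

$$
\sum_Be^{-w(B)}\le\prod_{j\in L}(1+\sqrt{u_j})\prod_{j\in S}\Big(1-\frac{n_j}{4K}\Big)^{-1}\le2^\ell Z .
$$

So at most $e^{\ell+1}2^\ell Z$ cells have $1\le w<\ell+1$.

A cell with $0<w<1$ has $s=0$ and $a_j<\sqrt{u_j}$ for all $j\in L$. It also has $a_j\ge1$ for some $j$, and for this $j$ we have $w^{-1/19}\le(\sqrt{u_j}/a_j)^{1/2}$. Hence

$$
\sum_{0<w<1}w^{-1/19}\le\sum_{j\in L}2\sqrt{u_j}\prod_{i\in L,\ i\ne j}(1+\sqrt{u_i})\le\ell\,2^\ell Z.
$$

The remaining terms in case 3 therefore total at most $C_3^{\ell+1}Z$.

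Now choose $D=\max\{C_3^2,C_1^4\}$. By (11), $C_3^{\ell+1}Z\le C_3d$. Since $Z\ge1$, (11) also gives $C_1^\ell\le\sqrt d$, so case 4 contributes at most $C_1d$. Thus

$$
\sum_B\Gamma_B\le C(\Omega+d)\le CR(\mathbf n),
$$

and (17) completes the proof. ∎

### A.4. Proof of Proposition 1

Write $n=n_1$ and let $p_1$ be uniform on $n$ points. Let $\varphi_m$ be the number of blocks of size $m$ in the first sample. For a small fixed $\varepsilon$, the set

$$
\mathcal T=\{|\varphi_m/n-e^{-1}/m!|\le\varepsilon\ \text{ for }m=1,2,3\}
$$

has $\Pi_p$-probability tending to one.

Replace two blocks of size 2 by blocks of sizes 1 and 3. This preserves $n$ and the number of blocks. Under a Gibbs-type law, it multiplies the probability of the profile by

$$
\frac{2(2-\sigma)}{3(1-\sigma)}\cdot\frac{\varphi_2(\varphi_2-1)}{(\varphi_1+1)(\varphi_3+1)}.
$$

The first factor is at least $4/3$. Starting from $\mathcal T$, the second factor is $3/2+O(\varepsilon)+o(1)$ during $\lfloor\varepsilon n\rfloor$ such replacements. So each replacement gains a factor of at least $3/2$, if $\varepsilon$ is small and $n$ is large.

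The resulting map on profiles is injective. Hence $\Pi_\Phi(\mathcal T)\le(2/3)^{\lfloor\varepsilon n\rfloor}$, for each Gibbs-type law and thus for any mixture of them. The claim follows from

$$
\mathrm{KL}(\Pi_p\|\Pi_\Phi)\ge-\Pi_p(\mathcal T)\log\Pi_\Phi(\mathcal T)-\log2. \qquad ∎
$$

### A.5. Proof of Proposition 2

Assign each observation to a latent population. The probability $\Pi_p(\pi)$ is a sum over assignments of a product of weights $\omega_{jh}$, times the pEPPF of $(q_1,\dots,q_r)$ for the regrouped sample.

Consider the product of weights for one sample. Its integral under the uniform law is the reciprocal of $\binom{n+r-1}{r-1}$ times a multinomial coefficient. Its value at any $\omega_j$ is at most the reciprocal of that multinomial coefficient. The integral is therefore at least $(n+1)^{-(r-1)}$ times this value.

Next apply Theorem 1(i) to the regrouped sample, omitting empty groups. By the arithmetic–geometric mean inequality, its value of $d$ is at most the root of $d^2=(1+N/(rd))^r$. Since $r\le\log(N/r)$, the calculation in Example 1 bounds this root by $2(N/r)^{r/(r+2)}$. Use $R\le rd$, sum over assignments, and include the prior weight $2^{-r}$. This gives the upper bound.

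For the lower bound, first let $\lfloor J/r\rfloor$ of the populations coincide with each $q_h$. Their data form $r$ samples of common size at least $N/(2r)$. Theorem 1(ii) and Example 1 then give the term $r(N/r)^{r/(r+2)}$.

For $r\ge2$, take instead the $q_h$ to be distinct point masses. By (6) and (7) with $k=r$, the regret is at least

$$
(r-1)\Big\{\frac J2\log\frac n{18r}-\log r\Big\}\ge\frac{J(r-1)}8\log n.
$$

The larger of the two bounds is at least half their sum. ∎

### A.6. Proofs of the corollaries

The predictive probabilities of a forecaster multiply to a probability distribution on partitions. For a prior, this distribution is its pEPPF. Corollary 1 is therefore a restatement of Theorem 1.

For Corollary 2, note that $Q$ is a species sampling prior, and that

$$
m_\Phi=\sum_\pi\Pi_\Phi(\pi)\prod_{B\in\pi}\int\prod_{(j,i)\in B}h_j(x_{j,i};\theta)\,P_0(d\theta).
$$

Apply Theorem 1(i) to each term.

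For Corollary 3, Theorem 1(i) gives

$$
\sum_\pi\Pi_p(\pi)\,Q\{\mathrm{dist}(T(\tilde p),\hat T)>\varepsilon\mid\pi\}
\le e^{CR}\int\Pi_{p'}\{\mathrm{dist}(T(p'),\hat T)>\varepsilon\}\,Q(dp')\le e^{CR}\eta .
$$

The triangle inequality finishes the proof. ∎
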